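\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bK}{\mathbb{K}_\circ}
\newcommand{\bfK}{\mathbf{K}_\circ}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\Art}{\mathsf{Art}_{\sT}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
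\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\pair}[2]{\langle #1,\, #2\rangle}
\newcommand{\Ex}[1]{\wedge^\bullet_{-#1}}
\DeclareMathOperator{\ev}{ev}

\title{Equivariant multiplicative vertex algebras\\ as specializations of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Liu's theorem that the operational
  equivariant K-homology of a graded monoidal stack is an equivariant
  multiplicative vertex algebra. With one extra variable $u$, the
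  construction becomes a commutative ring on which translations act by
  automorphisms. The vertex algebra axioms are the ring axioms,
  specialized at $u=1$. We also determine in what sense the vertex
  algebra is global.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\fM$ be a moduli stack of objects in a linear category, acted on
by a torus $\sT$. It has a direct sum map $\Phi$, an action of
$[*/\bC^\times]$ by scalar automorphisms, and often a bilinear class
$\cE$ on $\fM\times\fM$. From these data Joyce \cite[\S 4.2]{Joyce}
builds a vertex algebra on the homology of $\fM$, which governs
wall-crossing. The main new result of Liu's paper
\cite[Theorem 3.3.5]{Liu} is the analogue for the equivariant
K-homology $V$ of $\fM$.

Liu's vertex product involves the Euler class of
$z^{-1}\cE_{12}+z\cE_{21}$. This class has poles in $z$, and it is
defined only after restriction to a chosen support of the inputs. His
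proof expands it in K-theoretic Chern classes, bounds their vanishing,
and moves translation operators past it by a covariance rule which
holds up to re-expansion of series. Related constructions have been
treated for complex oriented homology \cite{GU}, as bicharacter twists
\cite{Latyntsev}, through $n$-point operations \cite{Bu}, without
equivariance \cite[\S 7]{KM}, and in Calabi--Yau settings
\cite{KLT,BKLT}. To our knowledge, all of these work with a kernel
that is already singular in $z$.

We postpone the poles until the algebra has been done. Put
\[ a*b \coloneqq \Phi_*\big((a\boxtimes b)\cap
   \Ex{u}(\cE_{12}^\vee+\cE_{21}^\vee)\big)\in V\ps{u}, \]
where $\Ex{u}=\sum_i(-u)^i\wedge^i$. This involves neither
denominators nor choices. The proof then has two steps.
\begin{itemize}
\item $(V\ps{u},*)$ is a commutative ring, and the translation
  operator $D(z)$ respects its product.
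\item The series $D(z)a*b$ is rational in $u$, and its value at $u=1$
  is Liu's $Y(a,z)b$. The unit, commutativity and associativity of $*$
  become the vacuum, skew symmetry and weak associativity axioms.
\end{itemize}
A model to keep in mind is $1/\big((1-uz)(1-u/z)\big)$. Each
coefficient of a power of $u$ is a Laurent polynomial in $z$, and the
pole at $z=1$ appears only when the series is summed and $u$ is set to
$1$.

No Chern classes, re-expansion formulas or classification of classes
on $[*/G]$ are needed. The argument also shows at no cost that $Y$ is
independent of the chosen supports and preserves the given K-homology
theory.

We prove the theorem in Liu's generality, localized or not. Three
conditions used tacitly in \cite{Liu} are made explicit in
\S\ref{lem:nil} and \S\ref{def:monoidal}. One clause needs a
correction. The theorem calls the vertex algebra \emph{global}, and
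what is verified in \cite[\S 3.3.14]{Liu} is that the residue of
$Y(a,z)b$ is an operator defined without completing the coefficient
ring. We prove this. The definition \cite[\S 3.2.14]{Liu} asks for
more, namely that this operator lie in $V$. We prove that too when the
theory is localized, as it is in wall-crossing, or when $\sT$ is
trivial. In the remaining case it is false in general, and we prove it
after clearing a denominator.

\subsection{Outline of the paper}

Section~\ref{sec:K} recalls K-homology and proves three short lemmas.
Section~\ref{sec:VA} states the theorem in \S\ref{sec:statement},
constructs the ring in \S\ref{sec:ring}, and specializes it in
\S\ref{sec:special}. Appendix~\ref{sec:app} shows that the denominator
just mentioned cannot be removed. We use definitions from \cite{Liu},
but none of its results.

\subsection{Acknowledgements}

The theorem and the formula for $Y$ are Liu's, following Joyce. So are
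the uses of augmentation ideals to invert Euler classes and of
projective spaces to realize translations. That a commutative ring
with translations is a vertex algebra is due to Borcherds
\cite{Bor86}; see \cite[Example 3.8]{Li} for formal groups. Twisting
such a ring by a bicharacter is also his idea \cite{Bor01}, and
Latyntsev \cite{Latyntsev} applied it to Joyce's construction. Our
formula \eqref{eq:npoint} is a pole-free version of Bu's $n$-point
product \cite{Bu}. Karpov and Moreira \cite{KM} put a different,
non-commutative, associative product on K-homology. Making an Euler
class invertible by an auxiliary scaling weight is a standard device,
used for instance in \cite{CG}. Our contribution is the observation
that this device reduces the theorem to the axioms of a commutative
ring.

\section{K-theory and K-homology}
\label{sec:K}

\subsection{Background on K-theory}

\subsubsection{}

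Stacks are Artin and locally of finite type over $\bC$. Let $\Art$ be
the $2$-category of stacks with an action of the torus $\sT$
\cite{Romagny}. Write $t^\mu$ for the characters of $\sT$, and set
\[ \bk_\sT\coloneqq\bZ[t^\mu],\qquad
   \bk_{\sT,\loc}\coloneqq\bk_\sT[(1-t^\mu)^{-1}:\mu\ne0]. \]
Let $K^\circ_\sT(\fX)$ be the Grothendieck ring of equivariant perfect
complexes on $\fX$. To treat unlocalized and localized theories
together, let $\bk$ be either of the two rings above and put
$K^\circ(\fX)\coloneqq K^\circ_\sT(\fX)\otimes_{\bk_\sT}\bk$.

Give $\fB\coloneqq[*/\bC^\times]$ the trivial action, and let $s$ be
its tautological line bundle. A morphism $\fX\to\fB$ in $\Art$ is an
equivariant line bundle on $\fX$. The weight
decomposition\footnote{If $S$ is not quasi-compact, the decomposition
$\sum_n s^n\cG_n$ is only locally finite. As in \cite{Liu}, we suppress
this. It is harmless, because Taylor coefficients and residues below
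are combinations $\sum_n c_n\cG_n$ with $c_n\in\bk$ having a common
denominator, and these are defined by locally finite direct sums.} and
the projective bundle theorem (see \cite{BS} for stacks) say that, for
$S\in\Art$,
\begin{equation}\label{eq:standard}
  K^\circ(\fB\times S)=K^\circ(S)[s^{\pm}],\qquad
  K^\circ(\bP^N\times S)=K^\circ(S)[h^\pm]/(1-h)^{N+1},
\end{equation}
where $h=\cO(1)$.

\subsubsection{}

We recall exterior powers of perfect complexes, cf.\
\cite[Ch.~V]{Illusie}. In characteristic zero, $\wedge^iP$ is the
summand of $P^{\otimes i}$ on which the symmetric group acts by the
sign, so it is perfect if $P$ is. Given an exact triangle
$P'\to P\to P''$, filter $P^{\otimes i}$ by the number of factors from
$P'$. This filtration is invariant under permutations, and it induces
one on $\wedge^iP$ with graded pieces
$\wedge^jP'\otimes\wedge^{i-j}P''$. Hence
\[ \Ex{u}\coloneqq\sum_{i\ge0}(-u)^i\wedge^i\colon\;
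   K^\circ_\sT(\fX)\to 1+uK^\circ_\sT(\fX)\ps{u} \]
is well-defined and takes sums to products. It commutes with
pullbacks, and $\wedge^i(\cL\otimes\cG)=\cL^i\otimes\wedge^i\cG$ for a
line bundle $\cL$.

\subsection{K-homology theories}

\subsubsection{}

Fix a full subcategory $\cC\subset\Art$ of finite-type stacks with
trivial action and the resolution property. It should contain the
projective schemes and be closed under finite products and disjoint
unions. For $\fF\in\cC$, the resolution property implies that every
class in $K^\circ_\sT(\fF)$ is a finite sum of terms $\pm t^\mu\cA$,
with $\cA$ a non-equivariant vector bundle \cite{Totaro}. Let $I(\fF)$
be the ideal of rank-zero classes in the non-equivariant K-ring of
$\fF$.

\begin{definition}[{\cite[\S 2.2.2]{Liu}}]
  An \emph{operator} $\phi$ on $\fX$ is a family of
  $K^\circ(S)$-linear maps
  $\phi_S\colon K^\circ(\fX\times S)\to K^\circ(S)$, for $S\in\Art$,
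  commuting with pullback in $S$. We write $\pair{\phi}{\cG}$ for
  $\phi_S(\cG)$ and omit $S$ from the notation.

  A \emph{support} of $\phi$ is a morphism $\fix\colon\fF\to\fX$ with
  $\fF\in\cC$, together with an operator $\phi^\sT$ on $\fF$, such
  that:
  \begin{enumerate}
  \item $\pair{\phi}{\cG}=\pair{\phi^\sT}{\fix^*\cG}$ for all $\cG$;
  \item for each $S\in\cC$, the map $\phi^\sT_S$ kills a power of
    $I(\fF\times S)$.
  \end{enumerate}
  The operators admitting a support form the $\bk$-module $\bK(\fX)$.
\end{definition}

\subsubsection{}\label{lem:nil}

The vacuum vector will be the identity operator $\vac$ on a point, so
the theorem presupposes that $\vac\in\bK(*)$. We assume this
throughout.

\begin{lemma}
  We have $\vac\in\bK(*)$ if and only if $I(S)$ is nilpotent for every
  $S\in\cC$. This holds whenever $\cC$ consists of schemes.
\end{lemma}

In particular, condition (ii) on supports is automatic.

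\begin{proof}
  If $\vac$ has a support and $x\in I(S)^N$ with $N\gg0$, then
  $x=\pair{\vac}{x}=\pair{\vac^\sT}{\fix^*x}=0$. Conversely,
  nilpotence makes the point a support of $\vac$.

  Let $S$ be a scheme of dimension $e$, covered by affine opens
  $U_1,\dots,U_m$. Then $I(U_i)^{e+1}=0$ by
  \cite[Ch.~IX, \S 4]{Bass}. The sequence
  $K_0(S\text{ on }S\setminus U_i)\to K_0(S)\to K_0(U_i)$ is exact
  \cite[Theorem 7.4]{TT}, so any element of $I(S)^{e+1}$ comes from a
  class supported on $S\setminus U_i$, for any $i$. A product of $m$
  such elements therefore comes from a class with empty support, and
  is zero.
\end{proof}

\subsubsection{}

Pushforward, cap product and external product of operators are given
by
\[ \pair{f_*\phi}{\cG}\coloneqq\pair{\phi}{f^*\cG},\qquad
   \pair{\phi\cap\cA}{\cG}\coloneqq\pair{\phi}{\cA\otimes\cG},\qquad
   (\phi\boxtimes\psi)_S\coloneqq\psi_S\circ\phi_{\fX'\times S}, \]
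where $\psi$ is an operator on $\fX'$. Composition is associative, so
$\boxtimes$ is too. Multiplicativity of $f^*$, naturality in $S$ and
$K^\circ(S)$-linearity give, respectively,
\begin{equation}\label{eq:rules}
\begin{gathered}
  f_*\phi\cap\cA=f_*(\phi\cap f^*\cA),\qquad
  f_*\phi\boxtimes g_*\psi=(f\times g)_*(\phi\boxtimes\psi),\\
  (\phi\cap\cA)\boxtimes(\psi\cap\cA')
  =(\phi\boxtimes\psi)\cap(\cA\boxtimes\cA').
\end{gathered}
\end{equation}
In particular the three operations preserve $\bK$.

\begin{definition}[{\cite[\S 2.2.8]{Liu}}]
  A \emph{commutative K-homology theory} is a family of submodules
  $\bfK(\fX)\subset\bK(\fX)$ preserved by the three operations, on
  which swapping the factors takes $\phi\boxtimes\psi$ to
  $\psi\boxtimes\phi$. It is \emph{localized} if $\bk=\bk_{\sT,\loc}$.
\end{definition}

\subsubsection{}\label{lem:rational}

\begin{lemma}
  Let $\fF\in\cC$ and $\cG\in K^\circ_\sT(\fF)$. There is a finite
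  product $q$ of factors $1-t^\mu u$ such that $q\cdot\Ex{u}(\cG)$ is
  a polynomial in $u$.
\end{lemma}

\begin{proof}
  We may assume that $\fF$ is connected and that $\cG=\pm t^\mu\cA$
  for a vector bundle $\cA$ of rank $r$. For the plus sign take $q=1$.
  For the minus sign, write $\Ex{u}(t^\mu\cA)=(1-t^\mu u)^r-\nu$.
  Since $\wedge^i\cA-\binom ri\in I(\fF)$, the polynomial $\nu$
  satisfies $\nu^N=0$ for some $N$. So $\Ex{u}(t^\mu\cA)$ divides
  $q\coloneqq(1-t^\mu u)^{rN}$ in $K^\circ_\sT(\fF)[u]$.
\end{proof}

For a variable $z$, the \emph{Euler class} $\se(z^{\mp1}\cG)$ is the
rational function $\Ex{u}(\cG^\vee)$ evaluated at $u=z^{\pm1}$. This
agrees with \cite[\S 2.1.10]{Liu}, since the two definitions agree on
vector bundles and both take sums to products.

\subsection{Classes on \texorpdfstring{$[*/\bC^\times]$}{[*/C*]}}

\subsubsection{}\label{lem:B}

A $\bk$-linear map $\delta\colon\bk[s^\pm]\to\bk$ defines the operator
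$\sum_ns^n\cG_n\mapsto\sum_n\delta(s^n)\cG_n$ on $\fB$, which we also
call $\delta$.

\begin{lemma}
  Suppose $\delta$ kills the ideal generated by a finite product $q$
  of factors $1-t^\mu s$.
  \begin{enumerate}
  \item If $q=(1-t^\mu s)^{N+1}$, then $\delta\in\bK(\fB)$.
  \item In general, $d\delta\in\bK(\fB)$ for some finite product $d$
    of factors $1-t^\nu$ with $\nu\ne0$.
  \end{enumerate}
\end{lemma}

Part (ii) is needed only for globality.

\begin{proof}
  (i) Let $\fix\colon\bP^N\to\fB$ be given by $t^{-\mu}\cO(1)$. By
  \eqref{eq:standard}, $\fix^*$ is the quotient map
  $K^\circ(S)[s^\pm]\to K^\circ(S)[s^\pm]/(q)$. The operator $\delta$
  factors through it, naturally in $S$.

  (ii) The ideal $(1-t^\mu s,\,1-t^{\mu'}s)$ contains
  $1-t^{\mu-\mu'}$. Over $\bk_{\sT,\loc}$, the Chinese remainder
  theorem therefore gives a finite sum $\delta=\sum_\mu\delta_\mu$, in
  which $\delta_\mu$ kills a power of the ideal $(1-t^\mu s)$. Each
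  $\delta_\mu$ maps $\bk[s^\pm]$ onto a finitely generated
  $\bk$-module, so some $d$ makes all the $d\delta_\mu$ take values in
  $\bk$. Now apply (i).
\end{proof}

Let $\xi^k(g)$ be the coefficient of $(1-s)^k$ in the Taylor series of
$g$ at $s=1$. By (i), $\xi^k\in\bK(\fB)$.

\subsubsection{}

\begin{remark}
  The classes in (i) with $\mu\neq0$ are missing from the description
  of $\bK(\fB)$ in \cite[\S 2.3.5]{Liu}. They are pushforwards of
  those with $\mu=0$ along the automorphism $\cL\mapsto t^{-\mu}\cL$
  of $\fB$, so any theory containing the $\xi^k$ contains them too.
\end{remark}

\section{The vertex algebra}
\label{sec:VA}

\subsection{Definitions and statement}
\label{sec:statement}

\subsubsection{}\label{def:VA}

For a $\bk$-module $M$, view $M\ps{1-z}$ as a module over
$\bk[z^\pm]\subset\bk\ps{1-z}$. Let $M\ls{1-z}$ be its localization at
all the elements $1-t^\mu z^{\pm1}$, including those with $\mu=0$.
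This is functorial in $M$, which gives a meaning to iterated vertex
products.

\begin{definition}[{\cite[\S\S 3.2.1--3.2.3]{Liu}}]
  Let $V$ be a $\bk$-module with an element $\vac$, a series
  $D(z)\in\operatorname{End}(V)\ps{1-z}$ satisfying $D(z)D(w)=D(zw)$,
  and a bilinear map $(a,b)\mapsto Y(a,z)b\in V\ls{1-z}$. It is a
  \emph{reduced $\sT$-equivariant multiplicative vertex algebra} if
  the following hold for all $a,b,c\in V$.
  \begin{enumerate}
  \item (Vacuum) $Y(\vac,z)a=a$, and $Y(a,z)\vac$ is a power series in
    $1-z$ with constant term $a$.
  \item (Skew symmetry) $Y(a,z)b=D(z)Y(b,z^{-1})a$.
  \item (Weak associativity) There exist $P_0\in V\ps{1-z,1-w}$ and a
    finite product $Q_0$ of factors $1-t^\mu y^{\pm1}$, with
    $y\in\{z,w,zw\}$, such that
    \begin{align}
      Q_0\cdot Y(Y(a,z)b,w)c&=P_0\quad\text{in }V\ls{1-w}\ls{1-z},
        \label{eq:WA1}\\
      Q_0\cdot Y(a,zw)Y(b,w)c&=P_0\quad\text{in }V\ls{1-zw}\ls{1-w}.
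        \label{eq:WA2}
    \end{align}
  \end{enumerate}
\end{definition}

Here $V\ps{1-z,1-w}=V\ps{1-zw,1-w}$. Each factor of $Q_0$ acts
invertibly on both modules in (iii): either it has been inverted, or
its constant term in the outer variable has. So (iii) says exactly
that the two iterated products are expansions of $P_0/Q_0$, which is
Liu's formulation. His general, non-reduced, notion allows more
denominators and is implied by this one.

\subsubsection{}\label{def:monoidal}

\begin{definition}[{\cite[\S\S 3.3.1--3.3.3]{Liu}}]
  A \emph{graded monoidal stack} is a stack
  $\fM=\bigsqcup_\alpha\fM_\alpha$, indexed by a commutative monoid
  and with $\fM_0=*$, which has the following structure in the
  homotopy category of $\Art$:
  \begin{enumerate}
  \item an associative and commutative product
    $\Phi\colon\fM_\alpha\times\fM_\beta\to\fM_{\alpha+\beta}$ with
    unit $\fM_0$;
  \item actions $\Psi\colon\fB\times\fM_\alpha\to\fM_\alpha$ of the
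    group $\fB$, such that $\Phi$ is equivariant for the diagonal
    action.
  \end{enumerate}
  Let $\Psi_i$ be the action on the $i$-th factor of $\fM^n$, and let
  $z^{\deg_i}$ be the ring homomorphism $\Psi_i^*$ with $s$ renamed
  $z$. A \emph{bilinear element} $\cE$ is a class in each
  $K^\circ_\sT(\fM_\alpha\times\fM_\beta)$ such that
  \begin{align}
    (\Phi\times\id)^*\cE&=\cE_{13}+\cE_{23}, &
    (\id\times\Phi)^*\cE&=\cE_{12}+\cE_{13}, \label{eq:bilinear}\\
    z^{\deg_1}\cE&=z^{-1}\cE, & z^{\deg_2}\cE&=z\cE. \label{eq:weights}
  \end{align}
  Here $\cE_{ij}$ is the pullback of $\cE$ along the projection to the
  $i$-th and $j$-th factors, in that order.
\end{definition}

Commutativity of $\Phi$ and the unit axiom for $\Psi$ are not listed
in \cite{Liu}. They hold for direct sums and scalar automorphisms, and
they are used there for skew symmetry and for the vacuum axiom
respectively. Neither can be dropped, even when $\cE=0$.

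\subsubsection{}

Let $\bfK$ be a commutative K-homology theory with $\bfK(*)=\bK(*)$
and $\bfK(\fB)=\bK(\fB)$. Put
\[ V_n\coloneqq\bigoplus_{\alpha_1,\dots,\alpha_n}
   \bfK(\fM_{\alpha_1}\times\dots\times\fM_{\alpha_n}),\qquad
   V\coloneqq V_1. \]
The data of \cite[\S 3.3.6]{Liu} are as follows. The vacuum is
$\vac\in\bfK(\fM_0)$. For $\eta\in V_n$, let
\[ D_i(z)\eta\coloneqq\sum_{k\ge0}(1-z)^k\,
   \Psi_{i*}(\xi^k\boxtimes\eta)\in V_n\ps{1-z}. \]
By Taylor's formula,
\begin{equation}\label{eq:D}
  \pair{D_i(z)\eta}{\cG}=\pair{\eta}{z^{\deg_i}\cG}.
\end{equation}
The translation operator $D(z)$ is the case $n=1$. Finally, choose a
support $(\fix,\eta^\sT)$ of $\eta=a\boxtimes b$ and set
\begin{equation}\label{eq:Y}
  Y(a,z)b\coloneqq\Phi_*D_1(z)\,\fix_*\big(\eta^\sT\cap\Theta(z)\big),
  \qquad
  \Theta(z)\coloneqq\se(z^{-1}\fix^*\cE_{12})\,\se(z\,\fix^*\cE_{21}).
\end{equation}
A priori, this depends on the support and has coefficients only in
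$\bK$.

\subsubsection{}\label{thm:main}

For a rational function $f(z)$ whose denominator is a product of
factors $1-t^\mu z^{\pm1}$, let $\rho_K(f)$ be the constant term of
its expansion at $z=\infty$ minus that of its expansion at $z=0$. This
\emph{residue} is linear and kills Laurent polynomials.

\begin{theorem}[{cf.\ \cite[Theorem 3.3.5]{Liu}}]
  Let $\fM$ be a graded monoidal stack with a bilinear element. Let
  $\bfK$ be a commutative K-homology theory, localized or not, which
  agrees with $\bK$ on $*$ and on $\fB$.
  \begin{enumerate}
  \item The product \eqref{eq:Y} is independent of the support, and
    $(V,\vac,D,Y)$ is a reduced $\sT$-equivariant multiplicative
    vertex algebra.
  \item (Globality) Each $\pair{Y(a,z)b}{\cG}$ is a rational function
    of $z$, so
    \[ \pair{[a,b]}{\cG}\coloneqq\rho_K\pair{Y(a,z)b}{\cG} \]
    defines an operator $[a,b]$ without any completion of $\bk$.
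    Moreover $d\,[a,b]\in V$ for some finite product $d$ of factors
    $1-t^\nu$ with $\nu\neq0$. In particular, $[a,b]\in V$ if the
    theory is localized or $\sT$ is trivial.
  \end{enumerate}
\end{theorem}

The proof takes the rest of this section.

\subsection{A commutative ring}
\label{sec:ring}

\subsubsection{}\label{prop:ring}

On $\fM^n$, consider the power series in $u$
\[ \Lambda_n(z_1,\dots,z_n)\coloneqq
   \prod_{i\ne j}\Ex{uz_i/z_j}(\cE_{ij}^\vee),\qquad
   \Lambda_n\coloneqq\Lambda_n(1,\dots,1). \]
Its coefficients are Laurent polynomials in the $z_i$. For $a,b\in V$
define
\[ a*b\coloneqq\Phi_*\big((a\boxtimes b)\cap\Lambda_2\big)\in V\ps{u}. \]
Extend $*$ and $D$ to power series with coefficients in $V$ in the
usual way. We read $D(z)a*b$ as $(D(z)a)*b$, and write $\Phi$ also for
the $n$-fold product $\fM^n\to\fM$.

\begin{proposition}
  The product $*$ is commutative and associative with unit $\vac$, and
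  \begin{equation}\label{eq:npoint}
    D(z_1)a_1*\dots*D(z_n)a_n=\Phi_*D_1(z_1)\cdots D_n(z_n)
    \big(\eta\cap\Lambda_n(z_1,\dots,z_n)\big)
  \end{equation}
  for $\eta=a_1\boxtimes\dots\boxtimes a_n$. Furthermore,
  \[ D(1)=\id,\quad D(z)D(w)=D(zw),\quad D(z)\vac=\vac,\quad
     D(z)(a*b)=D(z)a*D(z)b. \]
\end{proposition}

\begin{proof}
  The product is commutative because $\Phi$, $\boxtimes$ and
  $\Lambda_2$ are symmetric. By \eqref{eq:bilinear}, $\cE$ vanishes on
  $\fM_0\times\fM$ and on $\fM\times\fM_0$, so $\vac$ is a unit. By
  \eqref{eq:bilinear} again, the pullback of $\cE_{12}+\cE_{21}$ along
  $\Phi\times\Phi\colon\fM^m\times\fM^{n-m}\to\fM^2$ is
  $\sum_{i\le m<j}(\cE_{ij}+\cE_{ji})$. So \eqref{eq:rules} and
  induction show that every bracketing of $a_1*\dots*a_n$ equals
  $\Phi_*(\eta\cap\Lambda_n)$. This proves associativity.

  Replacing each $a_i$ by $D(z_i)a_i$ replaces $\eta$ by
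  $D_1(z_1)\cdots D_n(z_n)\eta$, by \eqref{eq:rules} and the
  commutativity of $\boxtimes$. Then \eqref{eq:npoint} follows from
  \eqref{eq:D}, because $\prod_iz_i^{\deg_i}$ is a ring homomorphism
  which, by \eqref{eq:weights}, takes $\Lambda_n$ to
  $\Lambda_n(z_1,\dots,z_n)$.

  The first three identities for $D$ hold because $\Psi$ is an action
  and $\fM_0$ is a point. The last is \eqref{eq:npoint} with
  $z_1=z_2=z$, since $\Lambda_2(z,z)=\Lambda_2$ and the equivariance
  of $\Phi$ gives $\Phi_*D_1(z)D_2(z)=D(z)\Phi_*$.
\end{proof}

\subsubsection{}\label{lem:poly}

\begin{lemma}
  Given $a_1,\dots,a_n\in V$, there is a finite product $Q$ of factors
  $1-ut^\mu z_i/z_j$, with $i\neq j$, such that
  \begin{align*}
    Q\cdot\big(\eta\cap\Lambda_n(z_1,\dots,z_n)\big)
      &\in V_n[z_1^\pm,\dots,z_n^\pm][u],\\
    Q\cdot\big(D(z_1)a_1*\dots*D(z_n)a_n\big)
      &\in V\ps{1-z_1,\dots,1-z_n}[u].
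  \end{align*}
\end{lemma}

\begin{proof}
  Choose a support of $\eta$. Lemma~\ref{lem:rational}, applied to
  each $\fix^*\cE_{ij}^\vee$, gives $Q$ such that $\fix^*$ kills the
  coefficient of $u^m$ in $Q\,\Lambda_n(z_1,\dots,z_n)$ for all
  $m\gg0$. The cap product of $\eta$ with such a coefficient is zero.
  This is the first claim, and the second follows by
  \eqref{eq:npoint}.
\end{proof}

\subsection{Specialization at \texorpdfstring{$u=1$}{u=1}}
\label{sec:special}

\subsubsection{}

For a polynomial $p$ in $u$, write $\bar p\coloneqq p|_{u=1}$. Let
$R_z$ be the set of $f\in V\ps{1-z}\ps{u}$ such that $p=qf$ is a
polynomial in $u$ for some finite product $q$ of factors
$1-ut^\mu z^{\pm1}$. Define
\[ \ev\colon R_z\to V\ls{1-z},\qquad f\mapsto\bar p/\bar q. \]
Another choice $p'=q'f$ gives an identity of polynomials $q'p=qp'$, so
$\ev$ is well-defined. The set $R_z$ is a $\bk[z^\pm,u]$-module, and
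$\ev$ is linear if $u$ acts as $1$ on the target. Directly from its
definition, $\ev$ commutes with $D(z)$ and with the substitution
$z\mapsto z^{-1}$.

\subsubsection{}\label{lem:Y}

\begin{lemma}
  For $a,b\in V$, we have $D(z)a*b\in R_z$ and
  \begin{equation}\label{eq:key}
    Y(a,z)b=\ev\big(D(z)a*b\big).
  \end{equation}
  In particular, $Y(a,z)b$ lies in $V\ls{1-z}$ and is independent of
  the support.
\end{lemma}

\begin{proof}
  Take the support used in \eqref{eq:Y}. By Lemma~\ref{lem:rational},
  $p\coloneqq q\cdot\fix^*\Lambda_2(z,1)$ is a polynomial in $u$ for
  some $q$ as above, and $\Theta(z)=\bar p/\bar q$ by the definition
  of $\se$. By \eqref{eq:npoint},
  \[ q\cdot\big(D(z)a*b\big)=\Phi_*D_1(z)\,\fix_*(\eta^\sT\cap p). \]
  Set $u=1$ and divide by $\bar q$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  The vacuum and skew symmetry axioms follow by applying $\ev$ to the
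  identities
  \[ D(z)\vac*a=a,\qquad D(z)a*\vac=D(z)a,\qquad
     D(z)a*b=D(z)\big(D(z^{-1})b*a\big), \]
  which hold by Proposition~\ref{prop:ring}.

  For weak associativity, the same proposition gives
  \[ X\coloneqq D(w)\big(D(z)a*b\big)*c=D(zw)a*\big(D(w)b*c\big)
     \in V\ps{1-z,1-w,u}. \]
  Lemma~\ref{lem:poly}, with $(z_1,z_2,z_3)=(zw,w,1)$, gives $Q$ such
  that $P\coloneqq QX$ is a polynomial in $u$. We claim that
  \eqref{eq:WA1} and \eqref{eq:WA2} hold with $P_0=\bar P$ and
  $Q_0=\bar Q$.

  Clear the denominator of the first inner product, writing
  $q\cdot(D(z)a*b)=\sum_k(1-z)^kp_k$ with $p_k\in V[u]$. By
  Lemma~\ref{lem:Y},
  \[ qX=\sum_k(1-z)^k\,D(w)p_k*c\in R_w\ps{1-z}. \]
  Applying $\ev$ to each coefficient is a $\bk[z^\pm,w^\pm,u]$-linear
  map $R_w\ps{1-z}\to V\ls{1-w}\ls{1-z}$. It sends $P$ to $\bar P$,
  and by \eqref{eq:key} it sends $qX$ to
  \[ \sum_k(1-z)^k\,Y(\bar p_k,w)c=\bar q\cdot Y(Y(a,z)b,w)c. \]
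  Apply this map to $Q\cdot(qX)=qP$ and cancel $\bar q$, which is
  invertible. The result is \eqref{eq:WA1}.

  For the other bracketing, use the variables $x\coloneqq zw$ and $w$.
  Write $q'\cdot(D(w)b*c)=\sum_k(1-w)^kp'_k$ with $p_k'\in V[u]$. Then
  \[ q'X=\sum_k(1-w)^k\,D(x)a*p'_k\in R_x\ps{1-w}, \]
  and applying $\ev$ to each coefficient gives
  $\bar q'\cdot Y(a,x)Y(b,w)c$. So $Q\cdot(q'X)=q'P$ yields
  \eqref{eq:WA2} in the same way.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  By Lemma~\ref{lem:poly}, choose $q$ such that
  $q\cdot\big((a\boxtimes b)\cap\Lambda_2(z,1)\big)$ lies in
  $V_2[z^\pm][u]$. Its value at $u=1$ is a finite sum
  $\sum_jz^j\eta_j$ with $\eta_j\in V_2$. By \eqref{eq:npoint} and
  \eqref{eq:key},
  \[ \pair{Y(a,z)b}{\cG}=\sum_j\frac{z^j}{\bar q(z)}\,
     \pair{\eta_j}{z^{\deg_1}\Phi^*\cG}, \]
  which is rational in $z$. The functionals
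  $\delta_j(g)\coloneqq\rho_K\big(z^jg(z)/\bar q(z)\big)$ on
  $\bk[s^\pm]$ kill the ideal generated by $\bar q(s)$. Up to a unit,
  $\bar q(s)$ is a product of factors $1-t^\mu s$. So
  Lemma~\ref{lem:B} gives a single $d$ with
  $d\delta_j\in\bK(\fB)=\bfK(\fB)$ for all $j$. Taking residues above,
  \[ d\,[a,b]=\sum_j\Phi_*\Psi_{1*}\big(d\delta_j\boxtimes\eta_j\big)
     \in V. \qedhere \]
\end{proof}

\appendix

\section{Appendix: Residues in unlocalized theories}
\label{sec:app}

\subsubsection{}

The factor $d$ in Theorem~\ref{thm:main}(ii) is necessary. In the
following example, $[a,a]$ does not even lie in the largest group
$\bK(\fM_2)$.

\begin{example}
  Let $\sT=\bC^\times$ and $\bk=\bZ[t^\pm]$. Take
  $\fM_n=[*/\mathrm{GL}(n)]$ for $n\ge0$, with trivial $\sT$-action,
  direct sum and scaling. Let $\cV_n$ be the tautological bundle, and
  put $\cE=-t^{-1}\cV_m^\vee\boxtimes\cV_n$ on $\fM_m\times\fM_n$. Let
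  $a$ be the pushforward of $\vac$ along the map $*\to\fM_1$ given by
  the trivial equivariant line bundle. Then
  $\Theta(z)=(1-tz)^{-1}(1-t/z)^{-1}$ on the support $*$ of
  $a\boxtimes a$. For $g\in\bk[s^\pm]$, the residue theorem gives
  \[ \delta(g)\coloneqq\pair{[a,a]}{g(\det\cV_2)}
     =\rho_K\frac{g(z)}{(1-tz)(1-t/z)}
     =\frac{g(t)-g(t^{-1})}{1-t^2}. \]
  These values lie in $\bk$, as the theorem says.

  Suppose that $[a,a]$ had a support $\fix\colon\fF\to\fM_2$. Split
  $\fF$ into the open and closed pieces $\fF_m$ on which
  $\fix^*\det\cV_2$ has weight $t^m$. On $\fF_m$ the class
  $\fix^*\det\cV_2-t^m$ is nilpotent. Hence $\delta$ is a finite sum
  $\sum_m\delta_m$, where $\delta_m$ takes values in $\bk$ and kills a
  power of the ideal $(s-t^m)$. Such a decomposition is unique, by the
  Chinese remainder theorem over the fraction field of $\bk$.
  Therefore $\delta_1(1)=1/(1-t^2)\notin\bk$, a contradiction.
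\end{example}

\phantomsection
\addcontentsline{toc}{section}{References}

\begin{small}
\begin{thebibliography}{BKLT26}

\bibitem[Bas68]{Bass} H.~Bass. \emph{Algebraic K-theory}. Benjamin,
  1968.

\bibitem[BKLT26]{BKLT} A.~Bojko, N.~Kuhn, H.~Liu and F.~Thimm.
  Wall-crossing for equivariant DT4 invariants. arXiv:2608.23515.

\bibitem[Bor86]{Bor86} R.~Borcherds. Vertex algebras, Kac--Moody
  algebras, and the Monster. \emph{Proc. Nat. Acad. Sci. USA} 83
  (1986), 3068--3071.

\bibitem[Bor01]{Bor01} R.~Borcherds. Quantum vertex algebras.
  \emph{Adv. Stud. Pure Math.} 31 (2001), 51--74.

\bibitem[BS20]{BS} D.~Bergh and O.~Schn\"urer. Conservative descent
  for semi-orthogonal decompositions. \emph{Adv. Math.} 360 (2020),
  106882.

\bibitem[Bu25]{Bu} C.~Bu. Modules and generalizations of Joyce vertex
  algebras. arXiv:2506.00289.

\bibitem[CG07]{CG} T.~Coates and A.~Givental. Quantum Riemann--Roch,
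  Lefschetz and Serre. \emph{Ann. of Math.} 165 (2007), 15--53.

\bibitem[GU22]{GU} J.~Gross and M.~Upmeier. Vertex $F$-algebra
  structures on the complex oriented homology of H-spaces. \emph{J.
  Pure Appl. Algebra} 226 (2022), 107019.

\bibitem[Ill71]{Illusie} L.~Illusie. \emph{Complexe cotangent et
  d\'eformations I}. Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Joy21]{Joyce} D.~Joyce. Enumerative invariants and
  wall-crossing formulae in abelian categories. arXiv:2111.04694.

\bibitem[KLT25]{KLT} N.~Kuhn, H.~Liu and F.~Thimm. Wall-crossing for
  invariants of equivariant 3CY categories. arXiv:2512.23012.

\bibitem[KM25]{KM} I.~Karpov and M.~Moreira. Generalized K-theoretic
  invariants and wall-crossing via non-abelian localization.
  arXiv:2512.22360.

\bibitem[Lat21]{Latyntsev} A.~Latyntsev. Cohomological Hall algebras
  and vertex algebras. arXiv:2110.14356.

\bibitem[Li11]{Li} H.~Li. Vertex $F$-algebras and their
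  $\phi$-coordinated modules. \emph{J. Pure Appl. Algebra} 215 (2011),
  1645--1662.

\bibitem[Liu22]{Liu} H.~Liu. Equivariant K-theoretic enumerative
  invariants and wall-crossing formulae in abelian categories.
  arXiv:2207.13546. Section numbers refer to the revised version.

\bibitem[Rom05]{Romagny} M.~Romagny. Group actions on stacks and
  applications. \emph{Michigan Math. J.} 53 (2005), 209--236.

\bibitem[Tot04]{Totaro} B.~Totaro. The resolution property for schemes
  and stacks. \emph{J. Reine Angew. Math.} 577 (2004), 1--22.

\bibitem[TT90]{TT} R.~Thomason and T.~Trobaugh. Higher algebraic
  K-theory of schemes and of derived categories. In \emph{The
  Grothendieck Festschrift III}, Birkh\"auser, 1990, 247--435.

\end{thebibliography}
\end{small}

\end{document}
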